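# Free Volume Misses a Fixed Fraction of the Heterogeneity of Debye-Waller Factors at Every Scale in Disordered Harmonic Solids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove limits on how well structure can predict the particle Debye-Waller (DW) factor. The setting is the harmonic motion of a stable, prestressed packing in dimension $d=2$ or $3$, with independent random gaps between particle cores. For a broad gap distribution, every function of the entire free volume field leaves a fixed fraction of the variance of the DW factor unexplained, whatever the coarse graining, observation time or system size. Any measure of the structure within a radius $R$ has a mean squared error of at least order $R^{4-3d}$, up to a radius proportional to the observation time. In 2D the DW factors have a clustering strength that diverges as the square of a logarithm, while that of the free volume stays bounded. The last two laws are shown to be sharp on lattices, at any finite stiffness contrast.

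## 1. Introduction

The particles of a glass vibrate with very different amplitudes, and it is natural to attribute this to the different amounts of room available to them. Starr et al. [1] found that the mean free volume and the mean DW factor do vary together. Widmer-Cooper and Harrowell [2] tested the idea particle by particle in ten simulated configurations of a 2D alloy. The rank correlation was only 0.40, spatial averaging did not raise it, and large DW factors clustered while large free volumes did not.

Later work has found better predictors of mobility. These include soft normal modes [3], the harmonic mean squared displacement [4], and learned functions of several shells of neighbours [5,6]. Free volume has also been defended. Mei et al. [7] reported that its local average correlates well with long time dynamics, and a recent 2D study also finds a substantial gain on coarse graining [8]. Each of these studies tests particular predictors numerically. The failure of one predictor, however, leaves open the success of another built from the same data.

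We therefore ask three questions. Can *any* function of the free volumes account for the DW factors? How accurate can *any* structural measure of range $R$ be? Is the stronger clustering of the DW factors a matter of degree, or of kind? We answer all three in a model that favours free volume, since the stiffness of each bond is a decreasing function of its geometric gap.

Our methods come from the theory of random conductors. Wehr [9] bounded the variance of the resistance of a cube from below, and the exponent $4-3d$ appears in that problem too. Rossignol [10] showed that the Efron-Stein bound is sharp, up to a constant, for effective resistances. Lemma 1 extends his argument to elastic networks. Lu and Otto [11] used a conditional variance to find the best accuracy with which the field of a neutral source can be inferred from a finite part of a stationary medium. Our lower bounds concern a different observable and need neither stationarity nor homogenisation. The upper bounds use a Green function estimate of the kind known for scalar lattices [12] and continuum systems [13], and we prove the version we need.

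## 2. The Model and Method

A *frame* consists of $N$ unit masses at positions $x_i$ in a periodic box of fixed shape and large linear size $L$. They are joined by bonds $b$ of length $r_b\le1$ and direction $n_b$. The bonds carry repulsive forces $f_b>0$, which balance on each particle. Bond $b$ has a gap $h_b\in(0,r_b]$, a core diameter $r_b-h_b$, and the potential

$$\phi_b(r)=\frac{f_bh_b}{12}\left(\frac{h_b}{r-r_b+h_b}\right)^{12}.$$

At $r=r_b$ the force is $f_b$ for every gap, and the stiffness is $k_b=13f_b/h_b$. The choice $h_b=r_b$ gives the $r^{-12}$ potential of ref. 2. We take the gaps to be independent, with laws that may differ between bonds. The symbols $\mathbb E$, Var and Cov refer to the gaps, with the frame fixed. A predictor may always use the whole frame.

Write $\nabla_bu=u_j-u_l$ for $b=jl$, and define the vector $e_b$ by $\langle e_b,u\rangle=n_b\cdot\nabla_bu$. The Hessian is given by

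$$\langle u,Hu\rangle=\sum_b\nabla_bu\cdot M_b\nabla_bu,\qquad M_b=k_b\,n_bn_b^{\mathsf T}-\frac{f_b}{r_b}(1-n_bn_b^{\mathsf T}).$$

We assume the following throughout, with positive constants $r_0,K,\delta,s$.

* **Geometry.** The particles are the vertices of a triangulation whose edges are bonds and whose simplices have inradius at least $r_0$. In particular, particles are at least $2r_0$ apart.
* **Stability.** Each $k_b$ ranges within an interval in $(0,K]$, and $\langle u,Hu\rangle\ge\delta\sum_b\langle e_b,u\rangle^2$ for all values in these intervals.
* **Disorder.** $\operatorname{Var}k_b\ge s^2$.

No order is assumed. Consider any inherent structure of an $r^{-12}$ alloy, with interactions restricted to the bonds, that meets the geometric condition. Its Hessian is non-negative at $h_b=r_b$. Stability therefore holds whenever $h_b/r_b$ stays in a fixed compact subinterval of $(0,1)$.

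We call a frame *periodic* if it is a Bravais lattice of $L^d$ sites with translation invariant bonds, forces and gap laws. The positive constants $c$ and $C$ may change from line to line. They depend on the box shape and the parameters in the hypotheses and, for periodic frames, on the fixed lattice and laws. They never depend on $L$, the temperature, the observation time or the coarse graining.

As in refs. 2 and 14, the *free volume* $v_i$ is the volume that the centre of particle $i$ can reach without overlap of cores, its bonded neighbours being held fixed. We count only positions within unit distance of $x_i$, so $v_i$ is bounded.

The DW factor of ref. 2 is the variance in time of a particle's position, averaged over initial momenta. We use the dynamics $\ddot u=-Hu$ and the time weight $\tau^{-1}e^{-t/\tau}$. Let $D_i$ be this DW factor, averaged also over thermal initial displacements at temperature $T$. A mode of frequency $\omega$ has covariance $T\omega^{-2}\cos\omega(t-t')$, so its mean variance in time is

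$$T\omega^{-2}\left(1-|1-i\omega\tau|^{-2}\right)=T/(\omega^2+\tau^{-2}).$$

The final expression also holds for free translations. Hence

$$D_i=T\operatorname{tr}G_{ii},\qquad G=(H+\mu)^{-1},\qquad\mu=\tau^{-2}.\tag{1}$$

Omitting the average over initial displacements adds a term of zero mean given the gaps. Our lower bounds on errors and variances therefore also hold for the isoconfigurational DW factor itself. We set $T=1$ in the proofs.

Let $\|\cdot\|$ be the Euclidean norm over particles or bonds, and let $\tilde u$ be the piecewise linear interpolation of $u$. The edge extensions of a simplex control its symmetric strain. Korn's inequality in the periodic box then gives

$$\langle u,Hu\rangle\ge c\int|\nabla\tilde u|^2\ge c\|\nabla u\|^2.\tag{2}$$

Our main tool is $w_b=Ge_b$, the displacement caused by a force dipole on bond $b$. Put $\Gamma_{b\beta}=\langle e_\beta,w_b\rangle$. Stability gives $\delta\sum_\beta\Gamma_{b\beta}^2\le\langle w_b,Hw_b\rangle\le\Gamma_{bb}$, so

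$$0\le\Gamma_{bb}\le\delta^{-1},\qquad\sum_\beta\Gamma_{b\beta}^2\le\delta^{-2},\qquad\|\nabla w_b\|\le C.\tag{3}$$

If $k_\beta$ changes by $t$, the Sherman-Morrison formula gives

$$w_b\to w_b-t\theta\,\Gamma_{b\beta}w_\beta,\qquad w_\beta\to\theta w_\beta,\qquad\theta=(1+t\Gamma_{\beta\beta})^{-1}.\tag{4}$$

Here $c\le\theta\le C$. For $t\ge0$ this follows from (3), and for $t<0$ it follows by reversing the change.

A *coarse grained DW factor* is any sum $S=\sum_jz_jD_j$ with fixed weights $z_j\ge0$. This includes a single particle. By (1),

$$\frac{\partial S}{\partial k_b}=-U_b,\qquad U_b=\sum_jz_j|w_b(j)|^2.$$

**Lemma 1.** *Let the stiffnesses in a set $\Omega$ of bonds be independent, within their intervals and of variance at least $s^2$. Hold the others fixed. Then*

$$c\sum_{b\in\Omega}\mathbb EU_b^2\le\operatorname{Var}S\le C\sum_{b\in\Omega}\mathbb EU_b^2.$$

*Proof.* All bonds in this proof lie in $\Omega$. Let $\Delta_b$ subtract the average over $k_b$. Take the orthogonal Efron-Stein decomposition $S=\sum_{A\subset\Omega}S_A$, for which $\Delta_bS=\sum_{A\ni b}S_A$ [10,15]. Put $m_p=\sum_{A\ne\emptyset}|A|^p\,\mathbb ES_A^2$. Then

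$$m_0=\operatorname{Var}S,\qquad m_1=\sum_b\mathbb E(\Delta_bS)^2,\qquad m_2=m_1+\sum_{b\ne\beta}\mathbb E(\Delta_b\Delta_\beta S)^2.$$

By (4), varying $k_b$ changes $U_b$ by a bounded factor. Thus $m_1$ lies between two constant multiples of $\sum_b\mathbb EU_b^2$.

The mixed derivative of $S$ is $2\Gamma_{b\beta}\sum_jz_jw_b(j)\cdot w_\beta(j)$. Its magnitude is at most $|\Gamma_{b\beta}|(U_b+U_\beta)$. By (3) and (4), this bound changes by a bounded factor when $k_b$ and $k_\beta$ vary. Hence

$$|\Delta_b\Delta_\beta S|\le C|\Gamma_{b\beta}|(U_b+U_\beta).$$

Squaring and summing with (3) gives $m_2\le Cm_1$. Since $m_0\le m_1$ and $m_1^2\le m_0m_2$, we obtain $m_1/C\le m_0\le m_1$. ∎

## 3. Results and Discussion

We begin with the free volume. It records the walls of a cage, but it cannot see a neighbour that lies behind those walls, although that neighbour still carries load. The following condition ensures that such neighbours occur.

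**Condition F.** There are constants $\gamma,p_0>0$ and $0<h_0\le\gamma^2r_0$ with two properties.

1. For every particle and every unit vector $n$, at least two bonds leave the particle with $n_b\cdot n\ge\gamma$.
2. Each bond is *tight* ($h_b\le h_0$) with probability at least $p_0$, and *wide* ($h_b>2h_0/\gamma$) with probability at least $p_0$. Conditional on either event, $k_b$ has variance at least $s^2$.

As an example, take the unit triangular lattice with equal forces $f$ and gaps uniform on $[0.02,0.3]$. Condition F holds with $\gamma=1/2$ and $h_0=0.05$. On this lattice Korn's inequality reads $\|\nabla u\|^2\le4\sum_b\langle e_b,u\rangle^2$. Since $k_b\ge13f$, stability holds with $\delta=10f$.

**Theorem 1.** *On any frame satisfying Condition F, for every $\tau>0$, every coarse grained DW factor $S$ and every function $P$ of all the free volumes,*

$$\mathbb E\,[S-P(v_1,\dots,v_N)]^2\ge c\operatorname{Var}S.$$

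*In particular, the Pearson correlation of $S$ and $P$ is at most $\sqrt{1-c}$.*

*Proof.* Call a bond *hidden* if it is wide and every other bond at either of its ends is tight. Let $b$ be hidden, and displace one of its ends by a vector of length $\rho=2h_0/\gamma$. Some tight bond at that end, of length $r\ge2r_0$, makes a cosine of at least $\gamma$ with the displacement. Its new squared length is at most

$$r^2-4rh_0+4h_0^2/\gamma^2\le r^2-2rh_0<(r-h_0)^2,$$

so the displacement is forbidden. The tight bonds alone thus confine the particle to the ball of radius $\rho$. The core of $b$ excludes no point of that ball, because $h_b>\rho$. No free volume, therefore, depends on the value of a hidden gap.

Let $\mathcal G$ record whether each bond is tight, wide or neither, together with all gaps that are not hidden. Then $P$ is determined by $\mathcal G$. Given $\mathcal G$, the hidden gaps are independent, each conditioned only on being wide. Lemma 1 gives

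$$\mathbb E(S-P)^2\ge\mathbb E\operatorname{Var}(S\mid\mathcal G)\ge c\sum_b\mathbb E\left[\mathbf 1_{b\text{ hidden}}\,U_b^2\right].\tag{5}$$

It remains to show that hiding a bond does not shield it from strain. Fix all stiffnesses but $k_\beta$, and let $t\in[0,K]$ be the excess of $k_\beta$ over the lower end of its interval. By (4), $w_b$ is an affine function of $t$ divided by a number in $[1,C]$. So $U_b$ is within constant factors of $\|X+tY\|^2$, for vectors $X,Y$ independent of $t$. Let $\mathcal A$ be the event that $\beta$ is tight, or the event that it is wide, and put $\bar t=\mathbb E[t\mid\mathcal A]$. Averaging over $k_\beta$ alone,

$$\mathbb E_\beta\left[\|X+tY\|^2\mid\mathcal A\right]\ge\|X+\bar tY\|^2+s^2\|Y\|^2\ge c\sup_t\|X+tY\|^2.$$

Jensen's inequality now gives $\mathbb E_\beta[\mathbf 1_{\mathcal A}U_b^2]\ge c\,\mathbb E_\beta U_b^2$. Apply this in turn to $b$ and to the boundedly many bonds that touch it. The right side of (5) is then at least $c\sum_b\mathbb EU_b^2$, which is at least $c\operatorname{Var}S$ by Lemma 1. The bound on the correlation follows by applying the result to the best affine function of $P$. ∎

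Ref. 2 tested uniform averages over discs. Theorem 1 covers every kernel, every nonlinear function and every trained model that takes free volumes as input. Some condition on the gaps is necessary. If they took only two values, and each $v_i$ distinguished all the combinations on its own bonds, the free volumes would determine $H$.

Can we do better by describing the surroundings of a particle completely? Let $\mathcal E_i(R)$ be the smallest value of $\mathbb E(D_i-P)^2$ over all functions $P$ of the gaps within distance $R$ of particle $i$. Distances to bonds are measured to their midpoints, and a bar denotes an average over $i$.

**Theorem 2.** *(a) On any frame, for $1\le R\le c\min(\tau,L)$,*

$$\overline{\mathcal E_i(R)}\ge c\,T^2R^{4-3d}.$$

*(b) On a periodic frame, for all $R,\tau\ge1$,*

$$\mathcal E_i(R)\le C\,T^2R^{4-3d}e^{-cR/\tau}.$$

Condition F is not needed here. The best predictor is the conditional mean, so Lemma 1 shows that $\mathcal E_i(R)$ is within constant factors of

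$$\sum_{|b-i|>R}\mathbb E|w_b(i)|^4.\tag{6}$$

The lower bound expresses the fact that a force on a particle must be transmitted through every surrounding shell.

**Lemma 2.** *On any frame, for every choice of gaps and $4\le R\le c\min(\tau,L)$,*

$$\overline{\sum_{R<|b-i|\le4R}|w_b(i)|^2}\ge cR^{2-d}.$$

*Proof.* Fix a unit vector $F$, put the origin at particle $i$, and let $g=G(\delta_iF)$ be the response to the force $F$ on $i$. By symmetry of $G$, $\langle e_b,g\rangle=F\cdot w_b(i)$. Let $\eta$ equal 1 for $|x|\le2R$ and fall linearly to 0 at $|x|=3R$. Then

$$1=\langle\eta F,Hg\rangle+\mu\langle\eta F,g\rangle.\tag{7}$$

We have $\|u\|^2\le C\int|\tilde u|^2$. By (2) and the min-max principle, each eigenvalue of $H$ is at least $c$ times the corresponding eigenvalue of the continuum vector Laplacian in the box. Summing over the wave vectors of the box, and using $d\le3$,

$$\overline{\mu^2\|g\|^2}\le\frac{\operatorname{Tr}(\mu G)^2}{N}\le\frac CN\sum_q(1+c\tau^2|q|^2)^{-2}\le C\min(\tau,L)^{-d}.$$

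Since $\|\eta F\|\le CR^{d/2}$, the last term of (7) has average magnitude at most $1/2$ in the stated range of $R$.

Korn's inequality in the shell $1.5R<|x|<3.5R$ supplies an antisymmetric matrix $W$ with $\int|\nabla\tilde g-W|^2\le C\int|\operatorname{sym}\nabla\tilde g|^2$ over that shell. By scaling, $C$ does not depend on $R$. Force balance gives $H(Wx)=0$ on the support of $\eta$, so we may replace $g$ by $g-Wx$ in the first term of (7).

Only the bonds on which $\eta$ varies contribute to that term. There are at most $CR^d$ of them, and the simplices that they meet lie in the shell. Hence

$$|\langle\eta F,Hg\rangle|^2\le CR^{d-2}\sum_{R<|b-i|\le4R}\langle e_b,g\rangle^2.$$

The average of the left side is at least $1/4$. ∎

*Proof of Theorem 2(a).* The shell in Lemma 2 contains at most $CR^d$ bonds. By the Cauchy-Schwarz and Jensen inequalities, the average of (6) is at least $cR^{-d}(R^{2-d})^2$. For $R<4$, use $\mathcal E_i(R)\ge\mathcal E_i(4)$. ∎

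For the upper bound we must show that strong disorder does not concentrate the load on a few bonds. Write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. Put the origin at the midpoint of $b$, let $w=w_b$, and define $X_r^2=\sum_{r<|x|\le2r}|w(x)|^2$.

**Lemma 3.** *On a periodic frame, $\|w(x)\|_4\le C$ for all $x$. For $r,\tau\ge1$,*

$$\|X_r\|_4\le Cr^{1-d/2}e^{-cr/\tau},\qquad\sum_{|x|>r}\mathbb E|w(x)|^4\le Cr^{4-3d}e^{-cr/\tau}.$$

*Proof.* For a scalar function $\eta$ and a field $u$, direct expansion gives

$$\langle\eta u,H\eta u\rangle-\langle\eta^2u,Hu\rangle=\sum_{\beta=jl}(\eta_j-\eta_l)^2\,u_j\cdot M_\beta u_l.$$

With (2) this yields the Caccioppoli inequality

$$c\|\nabla(\eta u)\|^2\le\langle\eta^2u,Hu\rangle+C\sum_{\beta=jl}(\eta_j-\eta_l)^2\left(|u_j|^2+|u_l|^2\right).\tag{8}$$

*Step 1: weak decay for every choice of gaps.* Put $t_\beta=1+|\beta-b|$. We use a version of the hole-filling argument [16] to find $\alpha>0$ with

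$$\sum_\beta t_\beta^\alpha|\nabla_\beta w|^2\le C.\tag{9}$$

For $1\le r\le cL$, let $\eta$ rise linearly from 0 at $|x|=r$ to 1 at $|x|=2r$. Let $m$ be the mean of $w$ with weights $1-\eta^2$, and put $u=w-m$. Test $(H+\mu)w=e_b$ against $\eta^2w+(1-\eta^2)m$, which has equal values at the two ends of $b$. This gives

$$\langle\eta^2u,Hu\rangle=-\mu\sum_x\left[\eta^2|w|^2+(1-\eta^2)|m|^2\right]\le0.$$

On any ball centred at the origin,

$$\inf_{m'}\int|\tilde w-m'|^2\le C\int|x|^2|\nabla\tilde w|^2.$$

This follows from Poincaré's inequality in the outer half of the ball and Hardy's inequality $d^2\int|\varphi|^2\le4\int|x|^2|\nabla\varphi|^2$ for compactly supported $\varphi$. We use it with radius $4r$. The weights defining $m$ lie in $[0,1]$ and sum to at least $cr^d$, so $m$ minimises $\sum_{|x|\le2r+1}|w-m'|^2$ up to a constant factor. With $y=6r$, (8) therefore gives

$$\sum_{t_\beta>y}|\nabla_\beta w|^2\le Cy^{-2}\sum_{t_\beta\le y}t_\beta^2|\nabla_\beta w|^2,\qquad6\le y\le y_1=cL.$$

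Multiply by $\alpha y^{\alpha-1}$, with $\alpha\le1$, and integrate over $y$. For $J=\sum_\beta\min(t_\beta,y_1)^\alpha|\nabla_\beta w|^2$ we find $J-6^\alpha\|\nabla w\|^2\le C\alpha J$. Choose $\alpha$ small. Then (3) and $t_\beta\le Cy_1$ give (9).

*Step 2: Fourier coefficients.* Take $q\ne0$ in the Brillouin zone, a unit vector $F$, and $\varphi(x)=e^{iq\cdot x}F$. Put

$$\zeta_\beta=\langle e_\beta,G\varphi\rangle=\sum_xe^{iq\cdot x}F\cdot w_\beta(x).$$

Stability and (2) give $\sum_\beta|\zeta_\beta|^2\le C\langle\varphi,G\varphi\rangle\le CN/|q|^2$. The law of $|\zeta_\beta|$ is translation invariant, so $\|\zeta_\beta\|_2\le C/|q|$. We raise the exponent by an absorption argument modelled on ref. 12.

Fix $p>\max(4,2d/\alpha)$, and let $\mathcal N$ be the set of bonds with $t_\beta\le\rho$, where $\rho\ge1$. Reset the stiffnesses in $\mathcal N$ to any fixed admissible values. By the resolvent identity and (3), the new value of $|\zeta_b|$ is at most $C\sum_{\beta\in\mathcal N}|\zeta_\beta|$. Taking expectations,

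$$|\mathbb E[\zeta_b\mid k_{\mathcal N}]|\le C\rho^d/|q|.$$

We next use a consequence of Theorem 2 of ref. 17. Suppose that $Z$ is a function of independent variables, and that changing variable $\beta$ alone changes $Z$ by at most $O_\beta$, which may depend on all the variables. Then $\|Z-\mathbb EZ\|_p\le C_p\|(\sum_\beta O_\beta^2)^{1/2}\|_p$ for $p\ge2$.

For $Z=\zeta_b$, (4) allows $O_\beta=C|\Gamma_{b\beta}\zeta_\beta|$. By (9),

$$\Big(\sum_{\beta\notin\mathcal N}O_\beta^2\Big)^{p/2}\le C\max_{\beta\notin\mathcal N}t_\beta^{-\alpha p/2}|\zeta_\beta|^p\le C\sum_{\beta\notin\mathcal N}t_\beta^{-\alpha p/2}|\zeta_\beta|^p.$$

Apply the moment inequality with $k_{\mathcal N}$ fixed, and then average. The finite number $Z_*=\max_\beta\|\zeta_\beta\|_p$ satisfies

$$Z_*\le C\rho^d/|q|+C\rho^{d/p-\alpha/2}Z_*.$$

A large fixed $\rho$ gives $\|\zeta_b\|_4\le C/|q|$. The coefficient at $q=0$ vanishes.

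*Step 3: return to real space.* Let $\chi_n$, for $n\le L$, be the law of the difference of two independent uniform points in a lattice block of side $n$. Then $0\le\hat\chi_n\le1$ and $N^{-1}\sum_q\hat\chi_n(q)=n^{-d}$. Splitting the sum at $|q|=1/n$ gives

$$\|(\chi_n*w)(x)\|_4\le\frac CN\sum_{q\ne0}\frac{\hat\chi_n(q)}{|q|}\le Cn^{1-d}.\tag{10}$$

The case $n=1$ is the first claim of the lemma.

For $r\ge12$, take $\eta=1$ on $r/2\le|x|\le4r$, vanishing outside $r/3<|x|<7r$, with slope at most $C/r$. Put $Y_r=\sum_{j=-2}^2X_{2^jr}$. Since $\langle\eta^2w,Hw\rangle=-\mu\|\eta w\|^2$, (8) gives

$$\|\nabla(\eta w)\|\le CY_r/r.\tag{11}$$

Every field satisfies $\|u-\chi_n*u\|\le Cn\|\nabla u\|$. Take $u=\eta w$ and $n=\lceil\epsilon r\rceil$, with $\epsilon$ small and $r\ge1/\epsilon$. We may assume $r\le CL$, as otherwise $X_r=0$. On the shell defining $X_r$ we have $\chi_n*u=\chi_n*w$, so (10) and (11) give

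$$\|X_r\|_4\le C\epsilon\|Y_r\|_4+C\epsilon^{1-d}r^{1-d/2}.$$

For $r<1/\epsilon$ use $\|w(x)\|_4\le C$. The finite number $X_*=\sup_{r\ge1}r^{d/2-1}\|X_r\|_4$ thus obeys $X_*\le C\epsilon X_*+C(\epsilon)$. Hence $X_*\le C$.

*Step 4: the cutoff and the fourth power.* Use (8) with $u=w$ and with $\eta$ rising linearly from 0 at $r+1$ to 1 at $r+\kappa\tau$. This time keep the term $\mu\|\eta w\|^2$. For a large constant $\kappa$,

$$\sum_{|x|>r+\kappa\tau}|w|^2\le\frac12\sum_{r<|x|\le r+2\kappa\tau}|w|^2.$$

Iterating from $r=\tau$ and using Step 3 gives $\|X_r\|_4\le C\tau^{1-d/2}e^{-cr/\tau}$ for $r\ge(\kappa+1)\tau$. After reducing $c$, this and Step 3 prove the bound on $X_r$.

Finally, apply the Gagliardo-Nirenberg inequality

$$\sum_x|u|^4\le C\|u\|^{4-d}\left(\|\nabla u\|+\|u\|/L\right)^d$$

to the field $\eta w$ of (11). It gives $\sum_{r<|x|\le2r}|w|^4\le Cr^{-d}Y_r^4$. For $r<12$ this sum is at most $X_r^4$. Taking expectations and summing over dyadic shells completes the proof. ∎

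*Proof of Theorem 2(b).* By translation invariance, (6) is a sum over finitely many bond types of $\sum_{|x|>R}\mathbb E|w_b(x)|^4$. Apply Lemma 3. ∎

The error floor is thus $R^{-2}$ in 2D and $R^{-5}$ in 3D. No structural length, independent of the observation time, can cut it off. On periodic frames the cutoff occurs at a distance of order $\tau$, the distance travelled by sound.

The optimum can be approached without any trajectories. Keep the gaps within $R$, draw the others afresh, and evaluate (1) by $d$ sparse linear solves. Given the known gaps, each such value is an independent copy of $D_i$. The mean of $n$ of them therefore has mean squared error exactly $(1+1/n)\mathcal E_i(R)$.

We turn last to clustering. Let $S_i$ and $V_i$ be the sums of $D_j$ and $v_j$ over the block $B_i$ of particles within distance $\ell$ of $i$. The variance of such a sum, divided by $\ell^d$, adds up the pair covariances and so measures clustering. Define

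$$\lambda=\ln\min(\ell,\tau)\quad(d=2),\qquad\lambda=1\quad(d=3).$$

**Theorem 3.** *Let $\tau\ge C$ and $C\le\ell\le cL$. On any frame,*

$$\overline{\operatorname{Var}S_i}\ge c\,T^2\ell^d\lambda^2,\qquad\operatorname{Var}V_i\le C\ell^d.$$

*On a periodic frame, $\operatorname{Var}S_i\le CT^2\ell^d\lambda^2$. If that frame also satisfies Condition F, then*

$$c\le\operatorname{Corr}(S_i,V_i)\le1-c.$$

*Proof.* Free volumes are bounded, and those of two unbonded particles are independent. This bounds $\operatorname{Var}V_i$.

Put $Q_j=\sum_{|b-j|\le\ell/4}\mathbb E|w_b(j)|^2$. Summing Lemma 2 over the admissible radii $R=4,16,64,\dots$ gives $\overline{Q_j}\ge c\lambda$. By Lemma 1 and the Cauchy-Schwarz inequality,

$$\operatorname{Var}S_i\ge c\ell^{-d}\Big(\sum_{|b-i|\le2\ell}\mathbb EU_b\Big)^2\ge c\ell^{-d}\Big(\sum_{j\in B_i}Q_j\Big)^2.$$

Each particle lies in at least $c\ell^d$ blocks. Averaging over $i$ with Jensen's inequality proves the lower bound.

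Now let the frame be periodic. For $|b-i|\le2\ell$, summing Lemma 3 over dyadic shells gives $\|U_b\|_2\le C\lambda$. For the other bonds,

$$\sum_{|b-i|>2\ell}\mathbb EU_b^2\le|B_i|\sum_{j\in B_i}\sum_{|b-j|>\ell}\mathbb E|w_b(j)|^4\le C\ell^{4-d}\le C\ell^d.$$

Lemma 1 then gives the upper bound on $\operatorname{Var}S_i$.

The upper bound on the correlation is Theorem 1. For the lower bound, note that $S_i$ and $v_j$ are non-decreasing in every gap. Such functions of independent variables have non-negative covariance [18]. Apply this with the gap of one bond $b$ at $j$ held fixed. By (4), the slope of $\mathbb E[S_i\mid k_b]$ is at most $-c\,\mathbb EU_b$, so

$$\operatorname{Cov}(S_i,v_j)\ge\operatorname{Cov}\big(\mathbb E[S_i\mid h_b],\,\mathbb E[v_j\mid h_b]\big)\ge c\,\mathbb EU_b\operatorname{Cov}(-k_b,v_j).$$

The last covariance is a positive constant for each bond type. Indeed, when the other bonds at $j$ are wide, changing $b$ from tight to wide strictly enlarges $v_j$. Averaging over the bonds at $j$ and summing over $j\in B_i$ gives

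$$\operatorname{Cov}(S_i,V_i)\ge c\sum_{|j-i|\le\ell/2}Q_j\ge c\ell^d\lambda.$$

Divide by the upper bounds on the two standard deviations. ∎

In 2D, then, the clustering of the DW factors grows without limit as $\ell$ and $\tau$ increase, even though the gaps are independent. The clustering of the free volume saturates. On periodic frames with broad gaps, the correlation between the two stays positive and stays below one by a fixed margin at all these scales. This agrees qualitatively with the weak correlation, unimproved by averaging, seen in ref. 2. It is also compatible with the gains reported in refs. 7 and 8, since it limits the improvement without forbidding it.

## 4. Conclusions

In these solids the failure of free volume is a loss of information, which no processing can repair. A complete local description does better, but its error can fall only as $R^{4-3d}$, because every shell of material helps to hold a particle in place. In 2D the same force balance makes the DW factors cluster without bound.

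These results assume harmonic motion, a uniform stability margin and independent gaps on a given frame. They are not theorems about the anharmonic trajectories of ref. 2, and the constants have not been estimated well enough to compare with the correlation of 0.40 found there. The lower bounds on errors and variances hold for amorphous frames, while the matching upper bounds have been proved only for periodic ones. It remains open whether the same laws hold when the disorder comes solely from the particle positions produced by a quench.
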